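\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Resolvent estimates for the functions and eigenvectors\\ of a non-normal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much the norm of the resolvent reveals about a non-normal $n\times n$ matrix $A$. Our main result is a Kreiss matrix theorem that requires no hypothesis on $A$. Given $\Lambda\geq1$, take the eigenvalues of $A$ together with the centers of all disks of radius $\Lambda\varepsilon$ that fit into the $\varepsilon$-pseudospectrum for some $\varepsilon>0$. Every holomorphic function bounded by $1$ on this set satisfies $\norm{f(A)}\leq C\Lambda n^{1-c/\Lambda^2}$, and the order $\Lambda^{-2}$ in the exponent is optimal. Hence a Kreiss condition with fixed constant gives sublinear growth in the dimension on all convex sets, Lipschitz domains, quasidisks and porous sets. We also determine the loss in the Bauer--Fike theorem. For matrices with spectrum in a set $E$ and $\norm{(z-A)^{-1}}\leq K/\dist(z,\sigma(A))$, where $K>1$ is fixed, the eigenvector condition number is sublinear in $n$ if and only if $E$ is porous. For all other sets its largest value has exact order $1+(K-1)n$. The proofs use the flat metric defined by a matrix element of the resolvent and an iteration based on M\"obius transformations. We close with applications to time-stepping methods and to eigenvalue estimates for the resolvent.
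\end{abstract}

\tableofcontents

\section{Introduction}
This article shows how the norm of the resolvent of a matrix $A$ controls all functions of $A$. We prove estimates of the type
\begin{align}
\norm{f(A)}\leq\Phi(n)\sup_{z\in\Sigma}|f(z)|,\label{goal}
\end{align}
where $n$ is the dimension, the norm is the spectral norm, and the set $\Sigma$ is read off from the function $z\mapsto\norm{(z-A)^{-1}}$. In the first part (Section~\ref{functions}) the matrix is arbitrary. We find a family of sets $\Sigma$ for which $\Phi$ is a power of $n$ smaller than the first, and we determine the order of the gain in the exponent. In the second part (Section~\ref{linear}) we take $\Sigma=\sigma(A)$ and assume that the resolvent is at most a constant times as large as that of a normal matrix with the same eigenvalues. We characterize the planar sets on which this forces a sublinear bound for the condition number of the eigenvectors, and we find the exact order of growth on all other sets.

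The model for \eqref{goal} is the Kreiss matrix theorem~\cite{Kreiss}, in which $\Sigma$ is the unit disk and $\Phi$ is linear~\cite{Spijker,Vitse}. Two questions about it have been pursued separately. The first is which sets can replace the disk. Linear bounds are known under regularity assumptions on the boundary~\cite{LS,TT,Raouafi}. The second is whether the factor $n$ is needed once the constant in the resolvent condition is fixed. It was studied by Spijker, Tracogna and Welfert~\cite{STW}, who gave lower bounds, and by Nikolski~\cite{Nik13}, who obtained sublinear growth for matrices with unimodular spectrum. We treat both questions at once, with no smoothness, rectifiability or connectedness assumption on the set.

Our approach is to study the rational function $r(z)=\langle(z-A)^{-1}x,y\rangle$. The classical proofs integrate $fr$ along a curve that follows the boundary of the given set. We let the metric $|r(z)||\mathrm{d}z|$ choose the region of integration, and this yields a bound that is linear in the degree of $r$. We then show that on a Hilbert space $r$ can be approximated, to any accuracy, by the Cauchy transform of a measure whose mass is polynomial in the inverse accuracy and does not depend on $n$. Only the small remainder is subject to the linear loss.

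Inequalities like \eqref{goal} enter the stability analysis of discretized evolution equations and the perturbation theory of eigenvalues, see~\cite{TE}. They are also the input for the eigenvalue estimates on inverses and resolvents of Nikolski~\cite{Nik06} and Szehr~\cite{Szehr}, the latter extending work of Davies and Simon~\cite{DS}. We return to these topics in Section~\ref{applications}.

\section{Preliminaries}
\subsection{Notation}
We write $\cM_n$ for the complex $n\times n$ matrices and identify them with operators on an $n$-dimensional Hilbert space. For $A\in\cM_n$, let $m\leq n$ be the degree of the minimal polynomial and $R(z)=(z-A)^{-1}$. The smallest singular value $s(z)=1/\norm{R(z)}$ of $z-A$ is a $1$-Lipschitz function of $z$, and $\{s<\varepsilon\}$ is the $\varepsilon$-pseudospectrum. If $A$ is diagonalizable, its eigenvector condition number is
\[
\kappa(A)=\inf\{\norm{V}\norm{V^{-1}}: V^{-1}AV\text{ is diagonal}\},
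\]
so that $\norm{f(A)}\leq\kappa(A)\max_{\sigma(A)}|f|$.

The \emph{closed} disk with center $a$ and radius $\rho>0$ is $D(a,\rho)$, the open unit disk is $\D$, and $\mathrm{d}^2z$ is the area element. A complex measure $\mu$ has total variation $\norm{\mu}$ and Cauchy transform
\[
\hat\mu(z)=\int\frac{\dd\mu(\lambda)}{z-\lambda}.
\]
For a function $h$ we write $\hat h$ for the transform of $h\dd^2z$, so $\bar\partial\hat h=\pi h$. The letters $c,C$ denote positive absolute constants that may change from line to line.

Let $0<p\leq1$. A closed set $E\subset\C$ satisfies the \emph{exterior corkscrew condition} with constant $p$ if every disk $D(a,\rho)$ whose center is not an interior point of $E$ contains a point at distance at least $p\rho$ from $E$. If this holds for all centers $a\in\C$, then $E$ is \emph{$p$-porous}. A set is \emph{porous} if it is $p$-porous for some $p$. Convex sets satisfy the corkscrew condition with $p=1$, and closures of bounded Lipschitz domains and quasidisks satisfy it with some $p$. Lines, circles, quasicircles and the Sierpi\'nski carpet are porous. The lattice $\mathbb{Z}+i\mathbb{Z}$ is not.

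\subsection{The core of the pseudospectra}
For $\Lambda\geq1$ we define the \emph{core}
\[
\cC_\Lambda=\{a\in\C: D(a,\Lambda\varepsilon)\subset\{s<\varepsilon\}\text{ for some }\varepsilon>0\}
\]
and put $\Sigma_\Lambda=\sigma(A)\cup\cC_\Lambda$. In other words, $a\notin\cC_\Lambda$ if and only if
\begin{align}
\text{every disk }D(a,\rho)\text{ contains a point }z\text{ with }\norm{R(z)}\leq\Lambda/\rho.\label{hole}
\end{align}
The core is open and shrinks as $\Lambda$ grows. It is bounded because $s(z)\geq|z|-\norm{A}$. Letting $\rho\to0$ in \eqref{hole} shows that an eigenvalue outside $\cC_\Lambda$ is a simple pole of $R$, with a spectral projection of norm at most $\Lambda$.

Both of our sublinear bounds use \eqref{hole} through the following lemma.

\begin{lemma}\label{spread}
Let $\nu$ be a compactly supported probability measure with $\nu(\cC_\Lambda)=0$ that has no atom of mass $\geq1/2$. Then there is a function $\psi(z)=\rho/(z_0-z)$, with $\rho>0$ and $z_0\notin\sigma(A)$, such that $\norm{\psi(A)}\leq\Lambda$ and
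\[
\nu\{|\psi-b|>1/16\}\geq1/2\qquad\text{for every }b\in\C.
\]
\end{lemma}
\begin{proof}
Let $\rho$ be the infimum of the radii of disks of mass greater than $1/2$. By compactness and the assumption on atoms, $\rho>0$ and some disk $D$ of radius $\rho$ has mass at least $1/2$. Pick $a\in D\setminus\cC_\Lambda$, and then $z_0\in D(a,\rho)$ as in \eqref{hole}. We have $\norm{\psi(A)}\leq\Lambda$, and $|\psi|\geq1/3$ on $D$.

Put $\gamma=1/16$ and suppose that $\{|\psi-b|\leq\gamma\}$ has mass greater than $1/2$. This set then meets $D$, so $|b|+\gamma\geq1/3$ and $|b|-\gamma\geq5/24$. It is therefore a disk of radius $\rho\gamma/(|b|^2-\gamma^2)\leq9\rho/10$, contrary to the choice of $\rho$.
\end{proof}

\section{Functions of an arbitrary matrix}\label{functions}
We say that $A$ satisfies the Kreiss condition with constant $K\geq1$ on a closed set $E$ if $\sigma(A)\subset E$ and
\begin{align}
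\norm{R(z)}\leq\frac{K}{\dist(z,E)},\qquad z\notin E.\label{kreiss}
\end{align}
For comparison we recall the classical results for the disk.

\begin{theorem}[\cite{Spijker,Vitse,STW}]\label{known}
Let $E=\overline{\D}$.
\begin{enumerate}
\item Condition \eqref{kreiss} implies $\sup_k\norm{A^k}\leq eKn$.
\item It implies $\norm{f(A)}\leq\frac{16}{\pi}Km\sup_\D|f|$ for every polynomial $f$.
\item For each $\alpha<1$ there is a $K$ such that \eqref{kreiss} allows $\sup_k\norm{A^k}$ to grow at least like $n^\alpha$.
\end{enumerate}
\end{theorem}

Our main result makes no assumption on the matrix.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $A\in\cM_n$ have a minimal polynomial of degree $m$, let $\Lambda\geq1$, and let $f$ be holomorphic on an open set containing $\Sigma_\Lambda$. Then
\[
\norm{f(A)}\leq C\Lambda\, m^{1-c/\Lambda^2}\sup_{\Sigma_\Lambda}|f|.
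\]
\end{theorem}

If $E$ satisfies the corkscrew condition with constant $p$, then \eqref{kreiss} gives \eqref{hole} with $\Lambda=K/p$ at every point outside the interior of $E$. Thus $\cC_{K/p}$ lies in the interior of $E$, and we obtain the following.

\begin{corollary}\label{sets}
Let $E$ satisfy the exterior corkscrew condition with constant $p$, and let $A$ satisfy \eqref{kreiss}. Then every $f$ holomorphic near $E$ satisfies
\[
\norm{f(A)}\leq C\,\frac Kp\, m^{1-cp^2/K^2}\sup_E|f|.
\]
For convex $E$ the factor is $CKm^{1-c/K^2}$, whatever the shape of $E$.
\end{corollary}

For the disk, this makes the first two assertions of Theorem~\ref{known} sublinear at fixed $K$, without the restriction on the spectrum in~\cite{Nik13}. Arnold~\cite{Arnold} recently proved a power saving of a different kind, namely $\norm{T^k}=O(k^{1-\varepsilon})$ for Kreiss bounded operators on Hilbert space, where the saving is in the exponent $k$. For general domains, the bound of Toh and Trefethen~\cite{TT} in terms of $n$ is linear, concerns Faber polynomials and assumes a $C^2$ boundary. Some geometric hypothesis is needed in Corollary~\ref{sets}. We show in Section~\ref{linear} that for compact sets of area zero ours is necessary.

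The factor $\Lambda$ in Theorem~\ref{main} cannot be reduced. For $A=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$ we have $s(z)=\sqrt{1+|z|^2}-1$, hence $\Sigma_\Lambda\subset D(0,1/\Lambda)$, and we can take $f(z)=z$. The exponent is optimal up to the value of $c$.

\begin{proposition}\label{sharp}
For every sufficiently large $\Lambda$ and every $n\geq C\Lambda^2$, there is an $A\in\cM_n$ with unimodular spectrum and $\cC_\Lambda=\emptyset$ such that $\sup_k\norm{A^k}\geq c\Lambda^{-2}n^{1-C/\Lambda^2}$.
\end{proposition}

Subsection~\ref{flat} proves a linear estimate for scalar rational functions. Subsection~\ref{approx} supplies the approximation argument and completes the proof of Theorem~\ref{main}. Proposition~\ref{sharp} is proved in Subsection~\ref{shifts}.

\subsection{A flat metric approach to sums of residues}\label{flat}
The next proof uses the decomposition of a flat surface into thick parts and thin cylinders, which is familiar from the theory of translation surfaces, see for instance~\cite{MS}.

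\begin{lemma}\label{residues}
Let $r$ be a rational function of degree at most $m$ with $r(\infty)=0$, and let $t>0$. Suppose that the open set
\[
T=\{a\in\C: \text{for some $\rho>0$, }|r|>t/\rho\text{ throughout }D(a,\rho)\}
\]
is bounded. Then the poles of $r$ outside $T$ are simple, with residues of modulus at most $t$. Moreover, every bounded holomorphic function $f$ on $T$ satisfies
\[
\Big|\sum_{\lambda\in T}\Res_\lambda(fr)\Big|\leq Cmt\sup_T|f|.
\]
\end{lemma}
\begin{proof}
If $\lambda\notin T$ is a pole, there are points $z\to\lambda$ with $|z-\lambda||r(z)|\leq t$. This gives the first assertion. For the second, assume $r\not\equiv0$ and $|f|\leq1$, and put $L=109t$.

\emph{The metric.} Let $X$ be the Riemann sphere with the poles of the form $r\dd z$ removed, and give it the metric $|r||\mathrm{d}z|$. The poles are at infinite distance, so closed balls are compact. The metric is flat apart from a cone point of angle $2\pi(k+1)$ at each zero of order $k$. The form has at most a simple pole at $\infty$, and hence at most $m-1$ zeros counted with multiplicity. Let $Z$ consist of these zeros, the point $\infty$ if it belongs to $X$, and one arbitrary point of $X$. The angles at the points of $Z$ sum to at most $4\pi m$. Let $d(z)$ be the distance from $z$ to $Z$ in this metric. A shortest path from $Z$ to $z$ is a straight segment, so $\{d\leq3L\}$ is covered by the images of flat sectors of radius $3L$ and total angle at most $4\pi m$. Therefore
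\begin{align}
\int_{\{d\leq3L\}}|r|^2\dd^2z\leq18\pi mL^2.\label{area}
\end{align}

If $d(a)>L$, the local inverse of $z\mapsto\int_a^zr$ continues along every radius of the disk $|w|<L$. We obtain a holomorphic function $g_a$ on this disk with
\[
g_a(0)=a,\qquad g_a'=1/r(g_a).
\]
It depends holomorphically on $a$. Call a component $U$ of $\{d>L\}$ \emph{thick} if $g_a$ is injective on $|w|<L/2$ for every $a\in U$, and \emph{thin} otherwise. Each pole of the form has a punctured neighborhood inside one component, and we say that this component surrounds the pole.

\emph{Thin components.} Let $a\in U$ and $g_a(w_1)=g_a(w_2)$, where $w_1\neq w_2$ have modulus less than $L/2$. Put $\tau=w_2-w_1$. Uniqueness for the differential equation gives $g_a(w+\tau)=g_a(w)$ near $w_1$. The identity extends to the convex set $\{|w|<L,\ |w+\tau|<L\}$, which contains $0$. Hence $g_b(\tau)=b$ for all $b=g_a(w)$ near $a$, and by the identity theorem for all $b\in U$.

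Suppose that $U$ surrounds a finite pole $\lambda$, where $1/r(z)=\alpha(z-\lambda)^k+\cdots$ with $\alpha\neq0$. The time-$\tau$ map of the vector field $1/r$ has the expansion $b+\alpha\tau(b-\lambda)^k+\cdots$ if $k\geq2$, and $\lambda+e^{\alpha\tau}(b-\lambda)+\cdots$ if $k=1$. Since this map is the identity, $k=1$ and $e^{\alpha\tau}=1$. So the pole is simple and its residue has modulus $1/|\alpha|\leq L/(2\pi)$.

\emph{Thick components.} Let $a$ lie in a thick component. By Koebe's distortion and growth theorems, $|g_a'|\leq12|g_a'(0)|$ on $|w|\leq L/4$, and the image of this disk contains $D(a,\rho)$ with $\rho=L|g_a'(0)|/9$. On $D(a,\rho)$ we thus have $|r|\geq L/(108\rho)>t/\rho$. This shows that thick components lie in $T$.

Let $V$ be the union of the thick components and the poles they surround. It is a bounded open set, and $f$ extends holomorphically to $V$ with $|f|\leq1$ by Riemann's theorem on removable singularities. The function $\chi=\min\{1,(d-2L)_+/L\}$ on $V$ is Lipschitz, has compact support in $V$ and equals $1$ near the poles. Its gradient vanishes where $d>3L$, and $|\bar\partial\chi|\leq|r|/(2L)$. The Cauchy--Pompeiu formula and \eqref{area} give
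\[
\Big|\sum_{\lambda\in V}\Res_\lambda(fr)\Big|=\frac1\pi\Big|\int_Vfr\,\bar\partial\chi\dd^2z\Big|\leq9mL.
\]
Poles in $V\setminus T$ contribute at most $t$ each. Poles in $T\setminus V$ are surrounded by thin components and contribute at most $L/(2\pi)$ each. The lemma follows.
\end{proof}

With $t=\Lambda$ and $r$ a matrix element of the resolvent, the lemma already gives $\norm{f(A)}\leq C\Lambda m\sup_{\Sigma_\Lambda}|f|$. This part of the argument works for any operator norm.

\subsection{Approximating the resolvent by Cauchy transforms}\label{approx}
We now use the Hilbert space structure. The principle of gaining a fixed factor in each of logarithmically many steps goes back to McCarthy and Schwartz~\cite{McS} and Gurarii and Gurarii~\cite{GG}. Their arguments need a family of uniformly bounded projections, which is not available here. We use M\"obius functions of $A$ together with Vitushkin's localization of Cauchy transforms (see~\cite{Gamelin}).

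\begin{lemma}\label{cauchy}
Let $x,y$ be unit vectors, $r(z)=\langle R(z)x,y\rangle$ and $\theta_\Lambda=1-10^{-6}\Lambda^{-2}$. For every integer $k\geq0$ there is a complex measure $\mu$ on $\C$ with $\norm{\mu}\leq50^k$ such that
\[
|r(z)-\hat\mu(z)|\leq\theta_\Lambda^k\norm{R(z)}\qquad\text{for almost every }z\notin\Sigma_\Lambda.
\]
\end{lemma}
\begin{proof}
Consider bounded measurable functions $h$ that vanish outside a compact subset of $\C\setminus\Sigma_\Lambda$. For these $\hat h\in C_0(\C)$, and we put
\[
R[h]=\int h(z)R(z)\dd^2z,\qquad \norm{h}_R=\int|h(z)|\norm{R(z)}\dd^2z.
\]
We claim that
\begin{align}
\norm{R[h]}\leq\theta_\Lambda^k\norm{h}_R+50^k\norm{\hat h}_\infty.\label{dual}
\end{align}
Granting this, regard $h\mapsto\int hr\dd^2z$ as a functional on the pairs $(h,\hat h)$ in $L^1(\norm{R}\dd^2z)\oplus C_0(\C)$. The Hahn--Banach theorem provides a function $e$ with $|e|\leq\theta_\Lambda^k$ and a measure $\mu$ with $\norm{\mu}\leq50^k$ such that
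\[
\int hr\dd^2z=\int he\norm{R}\dd^2z-\int\hat h\dd\mu=\int h\,(e\norm{R}+\hat\mu)\dd^2z
\]
for all $h$. This is the assertion of the lemma.

We prove \eqref{dual} by induction on $k$, the case $k=0$ being clear. Fix a unit vector $x$ and a function $h$ with $\norm{h}_R>0$. Apply Lemma~\ref{spread} to $\nu=|h|\norm{R}\dd^2z/\norm{h}_R$ to get $\psi(z)=\rho/(z_0-z)$. Put
\[
u=\psi-\langle\psi(A)x,x\rangle,\qquad \varepsilon=\frac1{516\Lambda^2},\qquad\omega=e^{2\pi i/3},
\]
and for $j=0,1,2$ define
\[
\phi_j=1+\varepsilon\omega^ju,\qquad g_j=\frac{|1+\omega^ju|^2}{3(1+(1+\varepsilon)|u|^2)}.
\]
The vector $u(A)x$ is orthogonal to $x$ and has norm at most $\Lambda$, so
\begin{align}
\norm{\phi_j(A)x}\leq\sqrt{1+\varepsilon^2\Lambda^2}\leq1+\varepsilon/1032.\label{loss}
\end{align}
The $g_j$ are nonnegative and smooth on the sphere. From $\sum_j|1+\omega^ju|^2=3(1+|u|^2)$ and $\sum_j\omega^j|1+\omega^ju|^2=3\bar u$ we get
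\[
\sum_jg_j\phi_j=1,\qquad\sum_jg_j=1-\frac{\varepsilon|u|^2}{1+(1+\varepsilon)|u|^2}.
\]
The last sum is at most $1-\varepsilon/258$ where $|u|>1/16$, and that set has $\nu$-measure at least $1/2$. Hence
\begin{align}
\sum_j\norm{g_jh}_R\leq(1-\varepsilon/516)\norm{h}_R.\label{gain}
\end{align}

Next we bound the Cauchy transform of $g_jh$. The function $F=\widehat{g_jh}-g_j\hat h$ is continuous on the sphere, vanishes at $z=\infty$ and satisfies $\bar\partial F=-\hat h\,\bar\partial g_j$. This equation keeps its form when we use the M\"obius function $u$ as the coordinate. In that coordinate, differentiation gives $|\bar\partial g_j|\leq2/(1+|u|^2)$. By Liouville's theorem, $F$ differs by a constant from $1/\pi$ times the Cauchy transform of $\bar\partial F$ in the $u$-plane. Since
\[
\sup_{u\in\C}\int\frac{\mathrm{d}^2v}{|u-v|(1+|v|^2)}=\pi^2
\]
and $F$ vanishes at one point, $\norm{F}_\infty\leq4\pi\norm{\hat h}_\infty$. Consequently
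\begin{align}
\norm{\widehat{g_jh}}_\infty\leq14\norm{\hat h}_\infty.\label{local}
\end{align}

Finally, the resolvent identity reads $(\psi(z)-\psi(A))R(z)=\psi(A)/(z_0-z)$. Together with $\sum_jg_j\phi_j=1$ it yields
\[
R[h]x=\sum_j\Big(R[g_jh]\,\phi_j(A)x+\varepsilon\omega^j\,\widehat{g_jh}(z_0)\,\psi(A)x\Big).
\]
We apply the induction hypothesis to each $g_jh$ and use \eqref{loss}--\eqref{local}:
\begin{align*}
\norm{R[h]x}&\leq\Big(1+\frac\varepsilon{1032}\Big)\Big(\Big(1-\frac\varepsilon{516}\Big)\theta_\Lambda^k\norm{h}_R+42\cdot50^k\norm{\hat h}_\infty\Big)+42\varepsilon\Lambda\norm{\hat h}_\infty\\
&\leq\theta_\Lambda^{k+1}\norm{h}_R+50^{k+1}\norm{\hat h}_\infty.\qedhere
\end{align*}
\end{proof}

To use Lemma~\ref{residues} we need a rational approximant.

\begin{lemma}\label{discrete}
For every complex measure $\mu$ and every integer $m\geq1$ there is a measure $\mu'$, carried by at most $m$ points, with $\norm{\mu'}\leq\norm{\mu}$ and
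\[
\frac1{\pi\rho^2}\int_{D(a,\rho)}|\hat\mu-\hat\mu'|\dd^2z\leq\frac{C\norm{\mu}}{m^{1/4}\rho}\qquad\text{for all }a\in\C,\ \rho>0.
\]
\end{lemma}
\begin{proof}
Assume $\norm{\mu}=1$. On each coordinate axis choose $\lfloor\sqrt m\rfloor$ quantiles of the marginal of $|\mu|$, so that every complementary open interval has marginal mass at most $m^{-1/2}$. Let $\mu'$ be the image of $\mu$ when each coordinate is rounded to a nearest quantile, and put $\nu=\mu-\mu'$. Rounding changes membership in a quadrant $(-\infty,\xi]\times(-\infty,\eta]$ only for points in one vertical and one horizontal open strip between quantiles. So $|\nu(Q)|\leq2m^{-1/2}$ for every such quadrant $Q$.

Let $k_\delta(z)=\chi(z/\delta)/z$, where $0\leq\chi\leq1$ is smooth, vanishes near $0$ and equals $1$ outside $\D$. Integration by parts in both coordinates gives
\[
\norm{k_\delta*\nu}_\infty\leq2m^{-1/2}\norm{\partial_1\partial_2k_\delta}_{L^1}\leq Cm^{-1/2}/\delta.
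\]
Since $\norm{1/z-k_\delta}_{L^1}\leq2\pi\delta$, the mean of $|\hat\nu-k_\delta*\nu|$ over $D(a,\rho)$ is at most $4\delta/\rho^2$. Take $\delta=\rho m^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $|f|\leq1$ on $\Sigma_\Lambda$, let $x,y$ be unit vectors and put $r=\langle R(\cdot)x,y\rangle$. Apply Lemma~\ref{cauchy} with $8\Lambda$ in place of $\Lambda$ and with $k=\lfloor(\log m)/32\rfloor$. Then
\[
\norm{\mu}\leq m^{1/8},\qquad\theta_{8\Lambda}^k\leq2m^{-c/\Lambda^2},\qquad\text{where }c=10^{-10}.
\]
Take $\mu'$ from Lemma~\ref{discrete}. The rational function $\tilde r=r-\hat\mu'$ has degree at most $2m$ and vanishes at $\infty$.

Let $a\notin\cC_\Lambda$ and $\rho>0$. By \eqref{hole} there is a $z_0\in D(a,\rho/2)$ with $s(z_0)\geq\rho/(2\Lambda)$. On the disk $D_0=D(z_0,\rho/(4\Lambda))\subset D(a,\rho)$ we then have $s\geq\rho/(4\Lambda)$. We check that $D_0$ does not meet $\Sigma_{8\Lambda}$. It contains no eigenvalue. Let $z\in D_0$ and $\rho'>0$. If $\rho'\leq2\rho$, then $s(z)\geq\rho'/(8\Lambda)$. If $\rho'>2\rho$, then $D(z,\rho')$ contains $D(a,\rho'/2)$, and hence a point where $s\geq\rho'/(2\Lambda)$. So $z\notin\cC_{8\Lambda}$.

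By the two lemmas, the mean of $|\tilde r|$ over $D_0$ is at most $t/\rho$, where
\[
t=4\Lambda\big(2m^{-c/\Lambda^2}+Cm^{-1/8}\big)\leq C\Lambda m^{-c/\Lambda^2}.
\]
Thus $|\tilde r|\leq t/\rho$ somewhere in $D(a,\rho)$. This shows that the set $T$ which Lemma~\ref{residues} associates with $\tilde r$ and $t$ lies in $\cC_\Lambda$. In particular $T$ is bounded. Both assertions of that lemma now give
\[
|\langle f(A)x,y\rangle|=\Big|\sum_{\lambda\in\Sigma_\Lambda}\Res_\lambda(f\tilde r)+\int_{\Sigma_\Lambda}f\dd\mu'\Big|\leq Cmt+m^{1/8}\leq C\Lambda m^{1-c/\Lambda^2}.\qedhere
\]
\end{proof}

\subsection{Weighted cyclic shifts}\label{shifts}
Muckenhoupt weights were used to produce lower bounds in~\cite{STW,Nik13}. We use the same device, with the large and the small values of the weight placed far apart.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $0<\eta\leq1/2$, $n\geq8/\eta$, $N=\lfloor\eta n/8\rfloor$ and $l=\lfloor n/2\rfloor$. For $j\in\mathbb{Z}/n\mathbb{Z}$ let $|j|$ be the cyclic distance to $0$, and put
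\[
v(j)=\max\{1,N/(1+|j|)\}^{1-\eta},\qquad w(j)=v(j)/v(j-l).
\]
Let $A$ be the cyclic shift on $\ell^2(w)$. A power of $A$ moves the site $l$ to the site $0$, and its norm is at least $\sqrt{w(0)/w(l)}=N^{1-\eta}\geq(\eta/16)n^{1-\eta}$.

Write $\langle\cdot\rangle_I$ for the mean over an arc $I$. If $|I|\leq n/4$, then $\langle v\rangle_I\leq(C/\eta)\min_Iv$, because $\sum_{j=1}^dj^{\eta-1}\leq d^\eta/\eta$. Moreover one of $v(j)$, $v(j-l)$ is identically $1$ on $I$. If $|I|>n/4$, the means of $w$ and $1/w$ are at most $1+CN/(\eta n)\leq C$. In all cases $\langle w\rangle_I\langle1/w\rangle_I\leq C/\eta$.

By the Cauchy--Schwarz inequality, the map $g\mapsto\mathbf 1_I\sum_I|g|$ is therefore bounded by $C|I|\eta^{-1/2}$ on $\ell^2(w)$. Covering the cycle by arcs of length $\min\{2M,n\}$ with bounded overlap gives
\[
\Big\|\sum_{k=0}^{M-1}c_kA^{\pm k}\Big\|\leq CM\eta^{-1/2}\qquad\text{whenever }|c_k|\leq1,
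\]
first for $M\leq n$, and then for all $M$ by splitting the sum. Summation by parts in the Neumann series inside and outside the unit circle yields $\norm{R(z)}\leq C\eta^{-1/2}/\big||z|-1\big|$. The circle is $\frac12$-porous, so $\cC_\Lambda=\emptyset$ for $\Lambda=2C\eta^{-1/2}$. It remains to solve for $\eta$.
\end{proof}

\section{Matrices with linear resolvent growth}\label{linear}
The smallest set that can appear in \eqref{kreiss} is the spectrum. The resulting condition
\begin{align}
\norm{R(z)}\leq\frac K{\dist(z,\sigma(A))},\qquad z\notin\sigma(A),\label{lrg}
\end{align}
is known as linear resolvent growth. The Bauer--Fike theorem~\cite{BF} states that it holds with $K=\kappa(A)$. A matrix satisfies it with $K=1$ only if it is normal, see~\cite{BC}. In infinite dimensions \eqref{lrg} implies similarity to a normal operator for some classes of operators, but not in general~\cite{BN,KT,DEY}. To measure the failure in dimension $n$, we define for a nonempty closed set $E$
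\[
\kappa_E(n,K)=\sup\{\kappa(A): A\in\cM_n\text{ satisfies \eqref{lrg} and }\sigma(A)\subset E\}.
\]

\begin{theorem}\label{dichotomy}
Let $n\geq2$ and $K>1$.
\begin{enumerate}
\item If $E$ is $p$-porous, then $\kappa_E(n,K)\leq2(K/p)\,n^{1-p^2/(512K^2)}$.
\item If $E$ is not porous, for instance if $E=\C$, then
\[
c(K-1)n\leq\kappa_E(n,K)\leq2+(K-1)n.
\]
Moreover, there is an $A\in\cM_n$ with \eqref{lrg} and $\sigma(A)\subset E$, and a function $f$ with $|f|\leq1$ on $\sigma(A)$, such that $\norm{f(A)}\geq c(K-1)n$.
\end{enumerate}
\end{theorem}

There is thus no intermediate behavior. If $\kappa_E(n,K)=o(n)$ for one $K>1$, then there is a power saving for every $K$. The upper bound in the second assertion is a classical estimate in the manner of Smith~\cite{Smith}, and it uses only the norms of the spectral projections. The lower bound says that, up to a constant factor, \eqref{lrg} gives nothing more, however close $K$ is to $1$.

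If $E$ is compact of area zero, rational functions are dense in $C(E)$ by the Hartogs--Rosenthal theorem~\cite{Gamelin}. The function $f$ can then be taken rational and bounded by $1$ on $E$, after a change of $c$. For such sets, a sublinear bound as in Corollary~\ref{sets} therefore holds at $K>1$ if and only if the corkscrew condition does.

The first assertion follows from a Bessel inequality that does not involve the dimension.

\begin{theorem}\label{bessel}
Let $\lambda_1,\lambda_2,\dots$ be the distinct eigenvalues of $A$ outside $\cC_\Lambda$, and let $\Pi_j$ be the orthogonal projection onto $\ker(A-\lambda_j)$. With $q=1024\Lambda^2$,
\[
\sum_j\norm{\Pi_jx}^q\leq2\norm{x}^q\qquad\text{for all }x.
\]
If no eigenvalue lies in $\cC_\Lambda$, then $\kappa(A)\leq2\Lambda m^{1-2/q}$.
\end{theorem}

By Proposition~\ref{sharp}, the order $\Lambda^2$ of $q$ is optimal.

\subsection{A Bessel inequality for eigenvectors}
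\begin{proof}[Proof of Theorem~\ref{bessel}]
The core of $A^*$ is the complex conjugate of the core of $A$. It is therefore equivalent to prove the inequality for the orthogonal projections $\Pi_j'$ onto $\ker(A^*-\bar\lambda_j)$, which satisfy $\Pi_j'A=\lambda_j\Pi_j'$.

Let $x$ maximize $\sum_j\norm{\Pi_j'x}^q$ on the unit sphere, and suppose that the maximum $S$ exceeds $2$. Then all atoms of the probability measure $\nu=S^{-1}\sum_j\norm{\Pi_j'x}^q\delta_{\lambda_j}$ have mass less than $1/2$. Take $\psi$ from Lemma~\ref{spread} and put $u=\psi-\langle\psi(A)x,x\rangle$, so that $\int|u|^2\dd\nu>1/512$. For $\varepsilon\in\C$, maximality gives
\[
\int|1+\varepsilon u|^q\dd\nu=\frac1S\sum_j\norm{\Pi_j'(x+\varepsilon u(A)x)}^q\leq\norm{x+\varepsilon u(A)x}^q\leq(1+|\varepsilon|^2\Lambda^2)^{q/2}.
\]
Average over the argument of $\varepsilon$ and compare the terms of order $|\varepsilon|^2$. This gives $\frac{q^2}4\int|u|^2\dd\nu\leq\frac q2\Lambda^2$. Hence $q<1024\Lambda^2$, a contradiction.

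Now suppose that no eigenvalue lies in the core. Then $A$ is diagonalizable, with $m$ spectral projections $P_j=\Pi_jP_j\Pi_j'$ of norm at most $\Lambda$. By H\"older's inequality, both $\sum_j\norm{\Pi_jx}^2$ and $\sum_j\norm{\Pi_j'x}^2$ are at most $\beta\norm{x}^2$, where $\beta=2m^{1-2/q}$. Using $\norm{x}^2=\sum_j\langle P_jx,\Pi_jx\rangle$ for the lower bound, we get
\[
\beta^{-1}\norm{x}^2\leq\sum_j\norm{P_jx}^2\leq\Lambda^2\beta\norm{x}^2.
\]
The middle expression defines a Hilbert norm in which $A$ is normal, so $\kappa(A)\leq\Lambda\beta$.
\end{proof}

\subsection{Ill-conditioned matrices with small resolvent}
We first build a matrix with spectrum on a square grid whose resolvent is bounded between the grid points. We then bring the norms of its spectral projections close to $1$, and finally we add a normal summand. The last step is a quantitative form of a device of Luecke~\cite{Luecke}.

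\begin{lemma}\label{grid}
There is an absolute constant $C_1\geq1$ with the following property. Let $L\geq2$ be a power of $2$, let $\beta\geq1$, and let $S=\{a+ib: a,b=0,\dots,L-1\}$. There is a diagonalizable $B\in\cM_{2L^2}$ with spectrum $S$ such that
\[
\norm{(z-B)^{-1}}\leq C_1\beta\qquad\text{whenever }\dist(z,S)\geq1/4,
\]
while $\norm{f(B)}\geq\beta L^2$ for $f(a+ib)=(-1)^{a+b}$.
\end{lemma}
\begin{proof}
Let $Q$ run over the dyadic subsquares of $S$ with side $\ell_Q\geq2$, so that $Q$ has $\ell_Q^2$ points. Let $g_Q$ be the mean of $g$ over $Q$. Let $H$ be the space of functions on $S$ with the Hilbert norm
\[
\norm{g}^2=|g(0)|^2+[g]^2,\qquad[g]^2=\sum_Q\frac1{\ell_Q}\sum_{\lambda\in Q}|g(\lambda)-g_Q|^2.
\]
If $Q'$ is a quarter of $Q$, then $|g_{Q'}-g_Q|\leq2\ell_Q^{-1/2}[g]$. Summing over the scales gives $\norm{g}_\infty\leq C\norm{g}$. Expressing each variance through the differences $g(\lambda)-g(\lambda')$ gives $[\psi g]\leq\norm{\psi}_\infty[g]+\norm{g}_\infty[\psi]$. Hence the multiplication operator $M_\psi$ on $H$ has norm at most $C(\norm{\psi}_\infty+[\psi])$.

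For a square $Q$ of side $2$ with lower left corner $a_Q$, put
\[
\Delta_Qg=g(a_Q)-g(a_Q+1)-g(a_Q+i)+g(a_Q+1+i).
\]
The bilinear form $J(g,h)=\sum_{\ell_Q=2}(\Delta_Qg)\,h(a_Q)$ defines an operator $J$ from $H$ to its dual $H'$. On $H'\oplus H$ consider
\[
\pi(\psi)=\begin{pmatrix}1&\beta J\\0&1\end{pmatrix}\begin{pmatrix}M_\psi'&0\\0&M_\psi\end{pmatrix}\begin{pmatrix}1&-\beta J\\0&1\end{pmatrix},
\]
where $M_\psi'$ is the transpose. Let $B$ be the image under $\pi$ of the identity function. Then $B$ is diagonalizable with spectrum $S$, and $\psi(B)=\pi(\psi)$. The corner entry of $\pi(\psi)$ is $\beta$ times the form
\[
J(\psi g,h)-J(g,\psi h)=\sum_{\ell_Q=2}h(a_Q)\Big(g(a_Q)\Delta_Q\psi+\Delta_Q\big((\psi-\psi(a_Q))(g-g(a_Q))\big)\Big).
\]
For $\psi=f$ and the unit vectors $g=h=1$ this equals $L^2$, which proves the lower bound. For general $\psi$, the Cauchy--Schwarz inequality bounds the contribution of the last term by $C\norm{h}_\infty[\psi][g]$. Therefore
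\begin{align}
\norm{\psi(B)}\leq C\beta\Big(\norm{\psi}_\infty+[\psi]+\sum_{\ell_Q=2}|\Delta_Q\psi|\Big).\label{calculus}
\end{align}

Take $\psi(\lambda)=1/(z-\lambda)$ with $\dist(z,S)\geq1/4$. Then $\norm{\psi}_\infty\leq4$ and $|\Delta_Q\psi|\leq C(1+|z-a_Q|)^{-3}$, and the latter bound is summable. A square of side $\ell$ at distance $d\geq2\ell$ from $z$ contributes at most $C\ell^3/d^4$ to $[\psi]^2$, so all such squares together contribute at most $C/\ell$. The other squares of side $\ell$ contribute at most $\ell^{-1}\sum_{|\lambda-z|\leq4\ell}|\lambda-z|^{-2}\leq C\ell^{-1}\log\ell$. Summing over $\ell=2,4,8,\dots$ gives $[\psi]\leq C$, and \eqref{calculus} completes the proof.
\end{proof}

The next lemma is an instance of the interpolation of quadratic norms~\cite{Donoghue}.

\begin{lemma}\label{damp}
Let $B$ be diagonalizable with spectral projections $P_j$, and let $0<\tau\leq1$. There is a Hilbert norm whose operator norm satisfies, for all $\psi$ and $j$,
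\[
\tau\norm{\psi(B)}\leq\norm{\psi(B)}_\tau\leq\norm{\psi(B)},\qquad\norm{P_j}_\tau^2\leq(1+\tau)(1+\tau\norm{P_j}^2).
\]
\end{lemma}
\begin{proof}
Let $(\cdot,\cdot)$ be the scalar product of the norm $|x|^2=\sum_j\norm{P_jx}^2$. In it $B$ is normal and the $P_j$ are orthogonal. Write $\norm{x}^2=(Gx,x)$ and define $\norm{x}_\tau^2=(G_\tau x,x)$, where
\[
G_\tau=(1+\tau G)(1+\tau G^{-1})^{-1}=\tau G+(1-\tau^2)(1+\tau G^{-1})^{-1}.
\]
Since $\tau G\leq G_\tau\leq G/\tau$, we have $\norm{\psi(B)}_\tau\geq\tau\norm{\psi(B)}$. The second formula for $G_\tau$ says that
\[
\norm{x}_\tau^2=\tau\norm{x}^2+(1-\tau^2)\min_{x=x_0+x_1}\big(|x_0|^2+\tau^{-1}\norm{x_1}^2\big).
\]
As $|\psi(B)|=\max_{\sigma(B)}|\psi|\leq\norm{\psi(B)}$, it follows that $\norm{\psi(B)}_\tau\leq\norm{\psi(B)}$. Finally,
\[
\norm{P_j}_\tau^2=|G_\tau^{1/2}P_jG_\tau^{-1/2}|^2\leq|P_jG_\tau P_j|\,|P_jG_\tau^{-1}P_j|.
\]
Here $G_\tau^{\pm1}\leq1+\tau G^{\pm1}$, while $P_jGP_j=P_j$ and $|P_jG^{-1}P_j|=\norm{P_j}^2$.
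\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
If $E$ is $p$-porous and $\sigma(A)\subset E$, then \eqref{lrg} gives $\cC_{K/p}=\emptyset$. The first assertion follows from Theorem~\ref{bessel}.

\emph{The linear upper bound.} By \eqref{lrg}, $A$ is diagonalizable and $\norm{P_j}\leq K$. Adding the singular value decompositions of the $P_j$ gives $1=\sum_{i=1}^ns_iu_iv_i^*$, with unit vectors $u_i,v_i$ and $s_i\leq K$. The matrix $V$ with columns $\sqrt{s_i}\,u_i$ diagonalizes $A$, and $V^{-1}$ has rows $\sqrt{s_i}\,v_i^*$. The singular values $t_i$ of $V$ thus satisfy $\sum_i(t_i^2+t_i^{-2}-2)\leq2(K-1)n$. Keeping only the largest and the smallest, we get
\[
2\kappa(A)\leq t_{\max}^2+t_{\min}^{-2}\leq4+2(K-1)n.
\]

\emph{The lower bound: estimates near the grid.} Put $\eta=1/(4C_1)$ and $C_2=C_1^2$. For $L$, $S$ and $f$ as in Lemma~\ref{grid}, we construct a matrix $B\in\cM_{2L^2}$ with spectrum $S$ and $\norm{f(B)}\geq c(K-1)L^2$ whose resolvent $R_B$ satisfies
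\begin{align}
\norm{R_B(z)}\leq\begin{cases}K/\dist(z,S)&\text{if }\dist(z,S)\leq\eta,\\ C_2K&\text{if }\dist(z,S)\geq\eta.\end{cases}\label{near}
\end{align}
By the maximum principle, the matrix of Lemma~\ref{grid} satisfies $|z-\lambda|\norm{R_B(z)}\leq C_1\beta/4$ on $D(\lambda,1/4)$ for each $\lambda\in S$. If $K\geq C_1$, it therefore suffices to take $\beta=K/C_1$.

If $K<C_1$, take $\beta=1$ and pass to the norm of Lemma~\ref{damp} with $\tau=c(K-1)$. The resolvent bounds persist, which gives the second line of \eqref{near}, and $\norm{f(B)}\geq\tau L^2$. The spectral projection $P$ at $\lambda\in S$ now has $\norm{P}^2\leq1+C\tau$. Write $(z-\lambda)R_B(z)=P+W(z)$. Then $PW=WP=0$, and the Schwarz lemma gives $\norm{W}\leq2C_1|z-\lambda|\leq1/2$ on $D(\lambda,\eta)$. With respect to the range of $P$ and its orthogonal complement,
\[
P=\begin{pmatrix}1&Y\\0&0\end{pmatrix},\qquad P+W=\begin{pmatrix}1&Y(1-W')\\0&W'\end{pmatrix},
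\]
where $\norm{Y}^2=\norm{P}^2-1$ and $\norm{W'}\leq1/2$. For $\xi,\zeta\geq0$ the Cauchy--Schwarz inequality gives
\[
\big(\xi+\tfrac32\norm{Y}\zeta\big)^2+\tfrac14\zeta^2\leq(1+3\norm{Y}^2)(\xi^2+\zeta^2).
\]
Thus $\norm{P+W}^2\leq1+C\tau\leq K^2$ if $c$ is small enough. This is the first line of \eqref{near}.

\emph{The normal summand.} Put $b=6C_2L^2$. The maximum principle for $z^2(R_B(z)-1/z)$ gives
\[
\norm{R_B(z)}\leq K\,\frac{|z|+b}{|z|^2},\qquad|z|\geq2L.
\]
Choose a finite set $F$ with
\[
\dist(z,F)\leq\frac1{C_2}\quad\text{for }|z|\leq2L,\qquad\dist(z,F)\leq\frac{|z|^2}{4b}\quad\text{for }2L\leq|z|\leq2b.
\]
The disk requires $CL^2$ points and a dyadic annulus of radius $\rho$ requires $Cb^2/\rho^2$ points, so we can arrange $|F|\leq CL^2$. For $|z|\geq2b$ we have $\dist(z,F)\leq|z|-b$. Hence $\dist(z,F)\leq|z|^2/(|z|+b)$ for all $|z|\geq2L$. Together with \eqref{near}, this shows that $\norm{R_B(z)}\leq K/\dist(z,S\cup F)$ everywhere.

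Consequently $A=B\oplus\operatorname{diag}(F)$ satisfies \eqref{lrg}. Its dimension is at most $C_3L^2$ for an absolute constant $C_3$. Extending $f$ by zero, we have $\norm{f(A)}\geq c(K-1)L^2$. The dimension can be increased at will by repeating an eigenvalue in a scalar summand. For $n\geq4C_3$ we take the largest admissible $L$ with $C_3L^2\leq n$. For smaller $n$ we start from $\left(\begin{smallmatrix}0&K\\1/K&0\end{smallmatrix}\right)$, which has eigenvalues $\pm1$, norm $K$ and $\kappa\leq K$, and we take $f(z)=z$. This proves the lower bound for $E=\C$.

\emph{Sets that are not porous.} Let $A=\sum_j\lambda_jP_j$ be the matrix just constructed for the constant $(1+K)/2$. Keep the $P_j$ fixed and let the distinct points $\lambda_j$ vary. The function
\[
\min_j|z-\lambda_j|\cdot\Big\|\sum_j\frac{P_j}{z-\lambda_j}\Big\|
\]
is jointly continuous in the $\lambda_j$ and in $z$ on the Riemann sphere, with value $\norm{P_j}$ at $z=\lambda_j$ and value $1$ at $\infty$. So \eqref{lrg} holds with constant $K$ after any sufficiently small displacement of the $\lambda_j$. It is also invariant under complex affine maps of the spectrum. If $E$ is not porous, then for every $p>0$ there is a disk $D(a,\rho)$ all of whose points lie within $p\rho$ of $E$. For small $p$, an affine map followed by such a displacement therefore moves all the $\lambda_j$ into $E$. The matrix $\sum_jf(\lambda_j)P_j$ is still a function of the new matrix, bounded by $1$ on its spectrum.
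\end{proof}

\section{Stability of iterations and eigenvalues}\label{applications}
An explicit Runge--Kutta method applied to a linear system advances the solution by $\varphi(A)$. Here $\varphi$ is a nonconstant polynomial and $A$ includes the step size. The stability region $E=\{|\varphi|\leq1\}$ is compact, and near each boundary point its complement is a union of sectors in a conformal coordinate. So $E$ satisfies the exterior corkscrew condition. If $A$ satisfies \eqref{kreiss} on $E$, Corollary~\ref{sets} gives
\[
\sup_{k\geq0}\norm{\varphi(A)^k}\leq C_\varphi K\,n^{1-c_\varphi/K^2},
\]
with constants that depend only on the method. This should be compared with the linear stability bounds in~\cite{LS,TE}. Likewise, the Faber polynomials of a compact convex set are bounded by $2$ on that set. The corollary bounds them at $A$ by $CKn^{1-c/K^2}$, with none of the boundary smoothness assumed in~\cite{TT}.

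Theorem~\ref{main} also yields eigenvalue estimates for the resolvent inside the disk. Suppose that $\sigma(A)\subset\D$. Let $\Theta$ be the Blaschke product whose zeros are those of the minimal polynomial, and let $M_\Theta$ be the compression of the shift to $H^2\ominus\Theta H^2$. For contractions, Szehr~\cite{Szehr} showed that the optimal bound on $\norm{R(\zeta)}$ is $\norm{(\zeta-M_\Theta)^{-1}}$, and he computed the entries of this matrix. The bound extends to the Kreiss class with a sublinear loss.

\begin{corollary}
Let $A$ satisfy \eqref{kreiss} on $\overline\D$, with $\sigma(A)\subset\D$. Then for every $\zeta\notin\sigma(A)$,
\[
\norm{(\zeta-A)^{-1}}\leq CKm^{1-c/K^2}\norm{(\zeta-M_\Theta)^{-1}}.
\]
In particular, $|\det A|\,\norm{A^{-1}}\leq CKn^{1-c/K^2}$ if $A$ is invertible.
\end{corollary}
\begin{proof}
By Sarason's theorem~\cite{Sarason}, there is an $f\in H^\infty$ with $f(M_\Theta)=(\zeta-M_\Theta)^{-1}$ and $\sup_\D|f|=\norm{(\zeta-M_\Theta)^{-1}}$. Since $A$ and $M_\Theta$ have the same minimal polynomial, $f(A)=R(\zeta)$. As $\Sigma_K\subset\D$, Theorem~\ref{main} applies. For the last assertion, $M_\Theta$ is a contraction, so $\norm{M_\Theta^{-1}}\leq1/|\det M_\Theta|\leq1/|\det A|$.
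\end{proof}

For the spectral norm and fixed $K$, this improves the factor $Kn$ in Nikolski's bound for the inverse of a Kreiss matrix~\cite{Nik06}.

Finally, the least $K$ in \eqref{lrg} is the least constant such that, for every perturbation $\Delta$, each eigenvalue of $A+\Delta$ lies within $K\norm{\Delta}$ of $\sigma(A)$. Theorem~\ref{dichotomy} therefore describes how far the Bauer--Fike constant $\kappa(A)$ can exceed the true sensitivity of the eigenvalues. A matrix can have eigenvalues whose sensitivity is within a factor $1+\varepsilon$ of the normal case, for perturbations of every size, while each of its eigenvector bases has condition number at least $c\varepsilon n$. For fixed $\varepsilon$ and large $n$, this cannot happen with spectrum on a line, a circle or any other fixed porous set.

\end{document}
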